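# Linear Series with Moving Ramification Points

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $C$ be a smooth complex projective curve of genus $g$. Fix $d\ge r\ge1$ and put $N=r+1$. A $g^r_d$ on $C$ is a line bundle $L$ of degree $d$ together with an $N$-dimensional subspace $V\subset H^0(L)$. If $a_1>\dots>a_N$ are the vanishing orders of $V$ at $p$, the *ramification* at $p$ is the partition $\lambda_i=a_i-(N-i)$. Its size $|\lambda|$ is the order of the Wronskian of $V$ at $p$. For a plane curve, $(1)$ is an ordinary flex and $(1,1)$ is an ordinary cusp. On a general curve the $g^r_d$'s form a smooth variety $G^r_d$ of dimension $\rho=N(d-r)-rg$ [ACGH, Ch. V].

When $\rho=0$, their number is Castelnuovo's Schubert number $\sigma_{1^r}^{\,g}$ on the Grassmannian $Gr=Gr(N,d+1)$. Eisenbud and Harris [EH2] extended this count to series with prescribed ramification at *fixed* general points. Much less is known when the points are allowed to *move*. For pencils, special cases were treated by Harris [Ha] and in [FMNP], and Lian [Li] solved the general case by reduction to genus one. For arbitrary $r$, Farkas and Tarasca [FT] solved the case of one moving point. To our knowledge, the problem for several moving points and $r\ge2$ has remained open.

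We give a closed formula for all $r$, any number of moving points and arbitrary partitions. Suppose that $\lambda^1,\dots,\lambda^m$ are imposed at moving points and $\lambda^{m+1},\dots,\lambda^n$ at fixed points. Let $s_\lambda$ be the Schur polynomial in $x_1,\dots,x_N$, and let $\partial_i=x_i\,\partial/\partial x_i$. Write $\det'$ for the sum of all cofactors of a matrix. Set

$$\Phi=x_1+\dots+x_N+\sum_{j=1}^m q_j\,s_{\lambda^j},\qquad 
\mathcal H=\det{}'(\partial_i\partial_{i'}\Phi)\,\prod_{i<i'}\left(\frac{\partial_i\Phi-\partial_{i'}\Phi}{x_i-x_{i'}}\right)^2 . \tag{0.1}$$

Then $\mathcal H$ is a symmetric polynomial in $x$, and the intersection number attached to the problem is

$$[q_1\cdots q_m]\int_{Gr}\mathcal H^{\,g}\,s_{\lambda^{m+1}}\cdots s_{\lambda^n} \tag{0.2}$$

(Theorem 2.2). Here $\int_{Gr}$ takes the coefficient of $s_{(d-r)^N}$. Thus the moving points deform the class $\sigma_{1^r}$ in Castelnuovo's formula into $\mathcal H$. We deduce this from a formula of de Jonquières type, valid for any family of linear series on $C$ (Theorem 1.4).

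As with de Jonquières' formula, (0.2) may include degenerate solutions, so it is not always the naive count (Example 3). We prove that it is the naive count in the following cases, the fixed ramification being simple:

- any $r$ and any moving conditions, when $d$ exceeds an explicit linear bound (Theorem 3.2);
- plane models of a general curve with many cusps, in a range that includes special series (Theorem 3.3).

For $g=0$ no restriction is needed. There we obtain the degree of the variety of parametrized rational curves in $\mathbb P^r$ with given Plücker–Cayley characters (Corollary 3.4).

There are three sections. In the first we compute the class of the ramification locus. We determine it by restricting to orbits, a method due to Atiyah–Bott [AB] and applied to Thom polynomials by Rimányi [Ri]. In the second we integrate this class. The computation is modelled on those of [ACGH, Ch. VIII] and [MO]; a power of a Hessian appears similarly in the index formula of [TW]. The third section deals with enumerative significance.

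## §1. The Class of the Ramification Locus

Cohomology has rational coefficients. Put $\Delta(x)=\prod_{i<i'}(x_i-x_{i'})$. For a vector bundle $E$ with Chern roots $\epsilon_a$, put $c_x(E)=\prod(x+\epsilon_a)$, and extend $c_x$ multiplicatively to virtual bundles.

### Definition of the locus

Let $\nu$ be a partition with at most $N$ parts, and let $M=\mathbb C[t]/(t^e)$ with $e\ge|\nu|+N$. Define $X_\nu\subset \operatorname{Hom}(\mathbb C^N,M)$ to be the set of maps $\varphi$ for which some complete flag $S_\bullet$ of $\mathbb C^N$ satisfies

$$\varphi(S_i)\subset t^{\nu_i+N-i}M\qquad(1\le i\le N).$$

The pairs $(S_\bullet,\varphi)$ form a vector bundle over the flag variety, which maps birationally onto $X_\nu$. Hence $X_\nu$ is irreducible of codimension $|\nu|$.

Fix nonzero partitions $\lambda^1,\dots,\lambda^n$ with at most $N$ parts, and an integer $h\ge N+\sum|\lambda^j|$. Consider a family of linear series over a smooth variety $B$. It is given by a line bundle $\mathcal L$ on $B\times C$, a bundle $\mathcal S$ of rank $N$ on $B$, and a map $\mathcal S\to\pi_*\mathcal L$. Throughout, $\pi$ denotes projection along the last factor $C$. Over $B\times C^n$, the bundle

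$$\mathcal E=\operatorname{Hom}\big(\mathcal S,\ \pi_*(\mathcal L|_{hp_1+\dots+hp_n})\big)$$

has a tautological section $\sigma$. Where the $p_j$ are distinct, each fiber contains $X_{\lambda^1}\times\dots\times X_{\lambda^n}$. Let $\mathcal Z\subset\mathcal E$ be the closure of the union of these products, and put

$$Z=\sigma^{-1}(\mathcal Z),\qquad \zeta=\sigma^*[\mathcal Z]\in H^*(B\times C^n).$$

Away from the diagonals, $Z$ is the scheme of series with ramification at least $\lambda^j$ at $p_j$. Every component of $Z$ has codimension at most $\sum|\lambda^j|$. If equality holds for all components, then $\zeta$ is the sum of their classes with positive multiplicities. A generically reduced component has multiplicity one.

**Lemma 1.1.** *If $(L,V,p_1,\dots,p_n)\in Z$, then the Wronskian of $V$ vanishes on the divisor $\sum|\lambda^j|p_j$. If $N=3$ and every $\lambda^j$ is $(1,1)$, then in addition $s\,ds'-s'\,ds$ vanishes on $\sum p_j$ for all $s,s'\in V$.*

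*Proof.* The statement is local on $C$. Choose a coordinate $t$ and a trivialization of $\mathcal L$. Let $z_j$ be the coordinates of the nearby marked points, and put $F=\prod(t-z_j)$. The corresponding part of an element of $\mathcal E$ is an $N$-tuple of polynomials of degree less than $\deg F^h$.

For a point of $\mathcal Z$ with distinct $z_j$, the Wronskian of these polynomials is divisible by $\prod(t-z_j)^{|\lambda^j|}$. This is a closed condition, so it holds on all of $\mathcal Z$. Changing the polynomials modulo $F^h$ changes the Wronskian only modulo $F^{h-r}$. This proves the first assertion. The second follows in the same way from the $2\times2$ Wronskians. ∎

### A universal model

Let $T$ parametrize the following data:

- a commutative unital algebra structure $A$ on $\mathbb C^{hn}$;
- algebra homomorphisms $\varepsilon_1,\dots,\varepsilon_n:A\to\mathbb C$;
- an $A$-module structure $M$ on a second copy of $\mathbb C^{hn}$.

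We impose the open conditions that $A$ be generated by one element and that $M$ be free of rank one. We also impose the closed condition that $\det(a\cdot)=\prod\varepsilon_j(a)^h$ as polynomials in $a\in A$. The group $\Gamma=GL_{hn}\times GL_{hn}$ acts on $T$.

Choose a generator $t$ of $A$ and put $z_j=\varepsilon_j(t)$. By the Cayley–Hamilton theorem, $A=\mathbb C[t]/\prod(t-z_j)^h$. So the open subset of $T\times\mathbb C^{2hn}$ consisting of generators of $A$ and of $M$ is isomorphic to $\Gamma\times\mathbb A^n$. Hence $T$ is smooth. Its $\Gamma$-orbits correspond to the decompositions of $\{1,\dots,n\}$ into blocks $b$ on which the $\varepsilon_j$ coincide.

For such a decomposition, consider the family

$$A=M=\prod_b\ \mathbb C[t_b]\Big/\prod_{j\in b}(t_b-z_j)^h\qquad\text{over }\mathbb A^n. \tag{1.1}$$

It defines a smooth map $\Gamma\times\mathbb A^n\to T$, as one sees by translating the blocks apart. The origin goes to the given orbit. Its stabilizer is an extension of a torus by a unipotent group. The torus has two factors for each block: one rescales $t_b$, and the other rescales the generator of the module. Thus the equivariant cohomology of the orbit is a polynomial ring $\mathbb Q[\omega_b,l_b]$, where $\omega_b$ and $l_b$ are the first Chern classes of $(t_b)/(t_b^2)$ and of the fiber of $M$ at the point $t_b=0$.

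**Lemma 1.2.** *A class in $H^*_\Gamma(T)$ that vanishes on every orbit is zero.*

*Proof.* In (1.1), the preimage of the orbit is the subspace where the $z_j$ of each block are equal. So the equivariant Euler class of its normal bundle is $\prod_b(-\omega_b)^{|b|-1}$, which is not a zero divisor.

Add the orbits one at a time, keeping their union open. A class vanishing on the previous union is the push-forward of a class $\gamma$ on the new orbit. Its restriction to that orbit is $\gamma$ times the Euler class. If this restriction vanishes, then $\gamma=0$. ∎

The definition of $\mathcal Z$ makes sense over $T$. It gives a subvariety $\mathcal Z_T\subset\operatorname{Hom}(\mathbb C^N,M)$, invariant under $\Gamma\times GL_N$. Its equivariant class is a symmetric polynomial in $H^*_\Gamma(T)[x_1,\dots,x_N]$, where the $x_i$ are the Chern roots of $(\mathbb C^N)^*$.

The divisor $h\sum p_j$ and the restriction of $\mathcal L$ to it are locally isomorphic to (1.1). So the bundle of their frames over $B\times C^n$ maps smoothly and equivariantly to $T$. Therefore $\zeta$ is the pull-back of $[\mathcal Z_T]$, with the Chern roots of $\mathcal S^*$ substituted for the $x_i$.

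Write $s_{\lambda^j}=\sum x^{\mu^j}$ as a sum of monomials, repeated according to their multiplicities. The symbol $\sum_\mu$ will denote the sum over all the resulting tuples $(\mu^1,\dots,\mu^n)$.

**Lemma 1.3.** *On the orbit with a single block, put $y_i=x_i+l$ and $(y)_a=y(y+\omega)\cdots(y+(a-1)\omega)$. Then $[\mathcal Z_T]$ restricts to*

$$\sum_\mu\frac{\Delta(x+\omega u)}{\Delta(x)}\prod_{i=1}^N(y_i)_{u_i},\qquad u=\mu^1+\dots+\mu^n. \tag{1.2}$$

*On any other orbit it restricts to the product of the corresponding expressions for the blocks.*

*Proof.* Over (1.1), the variety $\mathcal Z_T$ is a product over the blocks. So we may assume that there is one block. Pushing forward from the flag variety gives the Kempf–Laksov formula [KL]

$$[X_\nu]=\det\big((y_i)_{\nu_{i'}+N-i'}\big)\big/\Delta(x). \tag{1.3}$$

Setting $\omega=l=0$ gives $s_\nu(x)$.

Put $w=\sum|\lambda^j|$, and let $\varphi$ be a point of $\mathcal Z_T$ over the origin of $\mathbb A^n$. If $\varphi$ is not injective, it lies in $X_{(w)}$. If it is injective, its Wronskian vanishes to order at least $w$, by the proof of Lemma 1.1. Then $\varphi$ lies in some $X_\nu$ with $|\nu|=w$. Hence $\mathcal Z_T$ meets the fiber over the origin properly, and its class restricts to $\sum_{|\nu|=w}m_\nu[X_\nu]$ for some integers $m_\nu$.

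Now keep only the action of $GL_N$. The restrictions to all points of $\mathbb A^n$ then agree. Comparing the origin with a general point gives $\sum m_\nu s_\nu=\prod s_{\lambda^j}$. In auxiliary variables $v_i$, this says

$$\sum_\nu m_\nu\det\big(v_i^{\nu_{i'}+N-i'}\big)=\sum_\mu\det\big(v_i^{u_i+N-i'}\big).$$

Apply the linear map $\prod v_i^{a_i}\mapsto\prod(y_i)_{a_i}$ to both sides. Since $(y)_{u+a}=(y)_u\,(y+u\omega)_a$, and $(y)_a$ is monic of degree $a$, we have

$$\det\big((y_i)_{u_i+N-i'}\big)=\Delta(x+\omega u)\prod_i(y_i)_{u_i}.$$

Together with (1.3), this proves (1.2). ∎

We can now compute $\zeta$. Let $\eta_j$ be the class of a point on the $j$-th factor of $C^n$. For each tuple $\mu$ and each $1\le i\le N$, put

$$D_i=\sum_j\mu^j_i\,p_j,\qquad \xi_i=\sum_j\mu^j_i\,\eta_j .$$

**Theorem 1.4.** *The expression*

$$\sum_\mu\left(\frac{\Delta(x-\xi)}{\Delta(x)}\right)^{2-2g}\ \prod_{i=1}^N c_{x_i}\big(\pi_*(\mathcal L|_{D_i})\big) \tag{1.4}$$

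*is a symmetric polynomial in $x$ with coefficients in $H^*(B\times C^n)$. Its value at the Chern roots of $\mathcal S^*$ is $\zeta$.*

*Proof.* Over $T$, define $D_i$ by the ideal $I_i=\prod_j(\ker\varepsilon_j)^{\mu_i^j}$. For $i<i'$, write $D=D_i$ and $D'=D_{i'}$, and set

$$R_{ii'}=\frac{c_x\big(\Omega(D')|_D\big)}{c_x\big(\mathcal O(D')|_D\big)}\cdot\frac{c_x\big(\mathcal O(D')|_{D'}\big)}{c_x\big(\Omega(D')|_{D'}\big)},\qquad x=x_i-x_{i'}.$$

Each of the four modules is regarded as a vector bundle on $T$, as follows.

We have $\mu_i^j+\mu_{i'}^j<h$. So $\Omega_A$ and $I_{i'}$ restrict to invertible modules on $D$, and $\Omega_A$ restricts to an invertible module on $D'$. We take $\mathcal O(D')|_D$ to be the inverse of $I_{i'}\otimes\mathcal O_D$. We take $\Omega(D')|_{D'}$ to be the dualizing module of $D'$, that is, the linear dual of $\mathcal O_{D'}$. The other two modules are obtained by twisting with $\Omega^{\pm1}$. On a curve these definitions agree with the usual ones, by adjunction.

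On a block where $D$ and $D'$ have multiplicities $u$ and $u'$, the two quotients telescope to

$$\frac{x+(u-u')\omega}{x-u'\omega}\qquad\text{and}\qquad\frac{x-u'\omega}{x}.$$

Their product is $(x+(u-u')\omega)/x$. By Lemma 1.3, the identity

$$[\mathcal Z_T]=\sum_\mu\ \prod_{i<i'}R_{ii'}\ \prod_i c_{x_i}(M/I_iM)$$

therefore holds on every orbit. By Lemma 1.2, it holds on $T$ after clearing denominators.

Pull this identity back to $B\times C^n$, keeping the $x_i$ formal. The denominators become invertible once $\Delta(x)$ is inverted. In K-theory we have $\mathcal O(D')|_D-\mathcal O(D')|_{D'}=\mathcal O-\mathcal O(D'-D)$. Hence

$$R_{ii'}=c_x\Big(\pi_!\big((K_C-\mathcal O)\otimes(\mathcal O-\mathcal O(D'-D))\big)\Big).$$

Since $\operatorname{ch}(K_C-\mathcal O)$ is $2g-2$ times the class of a point, Grothendieck–Riemann–Roch shows that this virtual bundle has Chern character $(2g-2)(1-e^{\xi_{i'}-\xi_i})$. Therefore

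$$R_{ii'}=\left(\frac{x_i-x_{i'}-\xi_i+\xi_{i'}}{x_i-x_{i'}}\right)^{2-2g},$$

and (1.4) follows. ∎

## §2. Castelnuovo Numbers with Moving Points

In this section $\rho\ge0$, and $B=G^r_d$ is assumed to be smooth of dimension $\rho$. This holds if $C$ is general, and for every $C$ if $d\ge2g-1$. Let $J=\operatorname{Pic}^d(C)$. Let $\mathcal L$ be a Poincaré bundle, trivial on $J\times\{o\}$ for some $o\in C$.

Write $\theta$ for the theta class on any component of $\operatorname{Pic}(C)$. For a fixed tuple $\mu$, let $\theta_i$ be its pull-back to $J\times C^n$ under $(L,p)\mapsto L(-D_i)$. We regard each $\mu^j$ as a column vector, and put

$$Q=\operatorname{diag}(x_1,\dots,x_N)+\sum_j\eta_j\,\mu^j(\mu^j)^{T}.$$

**Lemma 2.1.** *For every polynomial $f$ in $\eta_1,\dots,\eta_n$,*

$$\int_{J\times C^n}f\cdot\exp\Big(\sum_i\frac{\theta_i}{x_i}\Big)=\int_{C^n}f\cdot\Big(\frac{\det'Q}{x_1\cdots x_N}\Big)^{g}.$$

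*Proof.* Choose a symplectic basis $\alpha_a,\beta_a$ of $H^1(C)=H^1(J)$. Denote its copy on $J$ by $\alpha_a^0,\beta_a^0$, and its copy on the $j$-th factor of $C^n$ by $\alpha^j_a,\beta^j_a$. Then $\theta=\sum_a\alpha^0_a\beta^0_a$, and $\alpha_a^j\beta_a^j=\eta_j$ for $j\ge1$.

Let $X=\operatorname{diag}(x_i)$ and $\mathbf 1=(1,\dots,1)^T$. Let $U$ be the matrix with columns $\mathbf 1,-\mu^1,\dots,-\mu^n$, indexed by $0,\dots,n$, and put $Y=U^TX^{-1}U$. Then

$$\sum_i\frac{\theta_i}{x_i}=\sum_{a=1}^g\ \sum_{j,j'=0}^nY_{jj'}\,\alpha_a^j\beta_a^{j'}.$$

So the exponential is a product of $g$ factors, one for each $a$. A monomial contributes to the integral only if it is a product of pairs $\alpha_a^j\beta_a^j$ that includes every $\alpha^0_a\beta^0_a$. In the $a$-th factor, the coefficient of $\prod_{j\in I}\alpha_a^j\beta_a^j$ is the principal minor $\det Y_I$.

Hence each factor may be replaced by the coefficient of $t$ in $\det(1+\operatorname{diag}(t,\eta_1,\dots,\eta_n)\,Y)$. By the identity $\det(1+AB)=\det(1+BA)$, this determinant equals

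$$\det(Q+t\,\mathbf 1\mathbf 1^T)/\det X .$$

The coefficient of $t$ in the numerator is $\det'Q$. ∎

**Theorem 2.2.** *Let $0\le m\le n$, and define $\Phi$ and $\mathcal H$ by (0.1). Let $P$ be a homogeneous symmetric polynomial with $\deg P+\sum|\lambda^j|=\rho+m$. Then*

$$\int_{G^r_d\times C^n}\zeta\cdot P(\mathcal S^*)\,\eta_{m+1}\cdots\eta_n=[q_1\cdots q_m]\int_{Gr}\mathcal H^{\,g}\,P(\partial_1\Phi,\dots,\partial_N\Phi)\prod_{j>m}s_{\lambda^j}.$$

*Proof.* Let $\operatorname{Res}$ denote $(-1)^{\binom N2}/N!$ times the integral against $\prod dx_i/2\pi\sqrt{-1}$, taken over a product of circles about the origin with distinct radii. For a symmetric polynomial $F$, we have

$$\int_{Gr}F=\operatorname{Res}\ \Delta(x)^2F\prod x_i^{-d-1}. \tag{2.1}$$

For a Grassmann bundle of subspaces of $E$, the same formula holds with $c_{x_i}(E)$ in place of $x_i^{d+1}$.

For $e$ large, $G^r_d$ is the zero scheme of a regular section of $\operatorname{Hom}(\mathcal S,\pi_*(\mathcal L(eo)|_{eo}))$ on the Grassmann bundle of $\pi_*\mathcal L(eo)$. Moreover $c_x(\pi_!\mathcal L)=x^{d+1-g}e^{-\theta/x}$ [ACGH, Chs. IV, VII]. Therefore

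$$\int_{G^r_d\times C^n}F=\int_{J\times C^n}\operatorname{Res}\ \Delta(x)^2F\prod x_i^{g-1-d}e^{\theta/x_i} \tag{2.2}$$

for every symmetric polynomial $F$ with coefficients in $H^*(J\times C^n)$.

Put $u_i=\deg D_i$. The bundle $\mathcal L(-D_i)$ is the pull-back of a normalized Poincaré bundle of degree $d-u_i$, tensored with a line bundle of class $-\xi_i$. Hence

$$c_{x_i}\big(\pi_*(\mathcal L|_{D_i})\big)=\frac{x_i^{d+1-g}\,e^{-\theta/x_i}}{(x_i-\xi_i)^{d-u_i+1-g}\,e^{-\theta_i/(x_i-\xi_i)}}.$$

Insert this and (1.4) into (2.2). The term indexed by $\mu$ has integrand

$$\Delta(x)^{2g}\,\Delta(x-\xi)^{2-2g}\,P(x)\prod_i(x_i-\xi_i)^{u_i+g-1-d}\,e^{\theta_i/(x_i-\xi_i)}\prod_{j>m}\eta_j .$$

It is holomorphic near the product of circles. Since the $\xi_i$ are nilpotent, replacing $x$ by $x+\xi$ changes it by a finite sum of derivatives, which have residue zero. Make this substitution and apply Lemma 2.1. The left side of the theorem becomes

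$$\operatorname{Res}\ \frac{\Delta(x)^2}{\prod x_i^{d+1}}\sum_\mu x^{\mu^1+\dots+\mu^n}\int_{C^n}\Psi(x+\xi,\,Q)\prod_{j>m}\eta_j, \tag{2.3}$$

where

$$\Psi(v,Q)=\left(\frac{\Delta(v)^2}{\Delta(x)^2}\,\det{}'Q\right)^gP(v).$$

The integral over $C^n$ sets $\eta_j=0$ for $j>m$ and takes the coefficient of $\eta_1\cdots\eta_m$. For $j>m$, the sum over $\mu^j$ therefore gives the factor $s_{\lambda^j}$.

The coefficient of $\eta_1\cdots\eta_m$ is the $m$-th derivative of $\Psi$ at $(x,X)$ in the directions $(\mu^j,\mu^j(\mu^j)^T)$, for $j\le m$. It is linear in each direction. Also

$$\sum_{\mu^j}x^{\mu^j}\big(\mu^j_i,\ \mu^j_i\mu^j_{i'}\big)=\big(\partial_is_{\lambda^j},\ \partial_i\partial_{i'}s_{\lambda^j}\big).$$

At $q=0$ we have $(\partial_i\Phi,\partial_i\partial_{i'}\Phi)=(x,X)$. So the sum over $\mu$ in (2.3) equals

$$[q_1\cdots q_m]\ \Psi(\partial_i\Phi,\ \partial_i\partial_{i'}\Phi)\prod_{j>m}s_{\lambda^j}.$$

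By (0.1), $\Psi(\partial_i\Phi,\partial_i\partial_{i'}\Phi)=\mathcal H^gP(\partial_1\Phi,\dots,\partial_N\Phi)$. The theorem now follows from (2.1). ∎

**Remark.** Suppose the same partition is imposed at $\kappa$ moving points. We may then use a single variable $q$ for all of them and take the coefficient of $q^\kappa$. This divides the answer by $\kappa!$, and so forgets the order of the points. For computations, note that $\det'$ of a symmetric matrix is the determinant of its quadratic form on the lattice $\{v\in\mathbb Z^N:\sum v_i=0\}$.

**Example 1.** Let $e_i$ be the elementary symmetric polynomials. If $m=0$, then $\mathcal H=e_r$, and we recover the formulas of Castelnuovo and Eisenbud–Harris.

For pencils with moving triple points, $\Phi=e_1+q\,s_{(2)}$ and

$$\mathcal H=(1+2qe_1)^2\big(e_1+4q(x_1^2+x_2^2)\big).$$

For $g=d=3$, the coefficient of $q$ in $\int_{Gr}\mathcal H^g$ is $24$, the number of flexes of a plane quartic. For $g=2$ and $d=3$, the coefficient of $q^2$ is $80$, the number of unordered pairs $p\ne p'$ with $3p\sim3p'$.

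## §3. Enumerative Significance and Cuspidal Curves

From now on the fixed conditions are simple. Given $\lambda^1,\dots,\lambda^m$, put

$$w=\sum_{j\le m}|\lambda^j|,\qquad k=\rho+m-w,$$

and assume $k\ge0$. Let $Z_m\subset G^r_d\times C^m$ be the locus of §1 for these $m$ partitions. All its components have dimension at least $k$.

Call a point of $Z_m$ *ordinary* if:

- the $p_j$ are distinct;
- the ramification at $p_j$ is exactly $\lambda^j$;
- every other ramification point has type $(1)$.

**Lemma 3.1.** *Suppose that every component of $Z_m$ has dimension $k$, and that its general point is ordinary and is a smooth point of $Z_m$. Let $z_1,\dots,z_k\in C$ be general. Then the number of ordinary points of $Z_m$ having $z_1,\dots,z_k$ among their other ramification points is*

$$[q_1\cdots q_m]\int_{Gr}\mathcal H^g\,e_1^k. \tag{3.1}$$

*Proof.* Add $k$ copies of the partition $(1)$ and form $Z_{m+k}$, using the same large $h$ for both loci. Forgetting the last $k$ points maps $Z_{m+k}$ to $Z_m$. This map is finite by Lemma 1.1. So the fiber of $Z_{m+k}$ over a general $z\in C^k$ lies over smooth ordinary points of $Z_m$.

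At such a point, Lemma 1.1 gives $z_i\ne p_j$. Thus $Z_{m+k}$ is locally cut out in $Z_m\times C^k$ by the vanishing of the Wronskian at the $z_i$. These zeros are simple, so $Z_{m+k}$ is smooth of dimension $k$ there.

By generic smoothness, the fiber over $z$ is finite and reduced. Its points are exactly those to be counted. Now apply Theorem 2.2 with $P=1$. ∎

**Theorem 3.2.** *If $d\ge2g+w+(m+1)(r+1)$, then the hypotheses of Lemma 3.1 hold on every curve of genus $g$. Hence (3.1) is the actual number of solutions.*

*Proof.* Take $m'\le m+1$ distinct points $p_i$, and partitions $\nu^i$ of total size at most $w+2$. The corresponding ramification conditions depend only on the restriction of $V$ to the divisor $D=\sum(\nu^i_1+r)p_i$.

We have $d-\deg D\ge2g-1$, so $H^0(L)\to H^0(L|_D)$ is surjective for every $L$. Hence the locus where the conditions hold is locally a smooth pull-back of a product of the varieties $X_{\nu^i}$. It has dimension $\rho+m'-\sum|\nu^i|$, and it is smooth where the ramification at each $p_i$ is exactly $\nu^i$.

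A point of $Z_m$ can fail to be ordinary in three ways.

1. Two of the $p_j$ coincide. By Lemma 1.1, the series satisfies conditions of total size $w$ at fewer than $m$ points.
2. The ramification at some $p_j$ is larger than $\lambda^j$. The series satisfies conditions of total size $w+1$ at $m$ points.
3. Another ramification point has size at least two. The series satisfies conditions of total size $w+2$ at $m+1$ points.

In each case the locus has dimension less than $k$. So the general point of every component is ordinary, and $Z_m$ is smooth of dimension $k$ there. ∎

For plane curves with cusps we can go much further. Take $r=2$ and $\Phi=e_1+qe_2$. If $\{i,i',i''\}=\{1,2,3\}$, then

$$\frac{\partial_i\Phi-\partial_{i'}\Phi}{x_i-x_{i'}}=1+qx_{i''}.$$

On the lattice $\sum v_i=0$, the Hessian of $\Phi$ is the form $\sum_i(x_i+qx_{i'}x_{i''})v_i^2$. Therefore

$$\mathcal H=(1+qe_1+q^2e_2+q^3e_3)^2\,\big(e_2+q(e_1e_2-3e_3)+q^2e_1e_3\big). \tag{3.2}$$

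A *plane model* of $C$ is a map $f:C\to\mathbb P^2$ that is birational onto its image, taken up to projective equivalence. A *cusp* of $f$ is a zero of $df$.

**Theorem 3.3.** *Let $C$ be a general curve of genus $g\ge3$. Let $\kappa\ge1$ and $k=3d-2g-6-\kappa\ge0$. Assume that*

$$k\ge d-g-1\qquad\text{or}\qquad d<2\left\lfloor\tfrac{g+3}{2}\right\rfloor.$$

*Then the number of plane models of $C$ of degree $d$ with exactly $\kappa$ cusps, all ordinary, and with flexes at $k$ given general points is*

$$[q^\kappa]\int_{Gr(3,d+1)}\mathcal H^g\,e_1^k,$$

*where $\mathcal H$ is given by (3.2).*

*Proof.* We verify the hypotheses of Lemma 3.1 for $\kappa$ copies of $(1,1)$. For a point of $Z_\kappa$, let $E$ be the base divisor and put $b=\deg E$. Let $f$ be the induced map of degree $d-b$, and let $R$ be the divisor of zeros of $df$. Let $W_f$ be the Wronskian divisor of $f$. Lemma 1.1 gives

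$$\sum p_j\le2E+R,\qquad 2\sum p_j\le3E+W_f. \tag{3.3}$$

In particular, $Z_\kappa\to G^2_d$ is finite. We distinguish two cases.

*Case I: $f$ is not birational onto its image.* A general curve has no map of degree greater than one onto a curve of positive genus. So $f$ is the composite of a pencil of some degree $e$ and a map $\mathbb P^1\to\mathbb P^2$ of degree $c\ge2$. By the Brill–Noether theorem, $e\ge\lfloor(g+3)/2\rfloor\ge3$, and the pencil depends on $2e-g-2$ parameters.

Under the second assumption of the theorem, this case does not occur. Under the first, since $d=ce+b$, these series depend on at most

$$(2e-g-2)+3(c-2)+b=d-g-2-(c-2)(e-3)<k$$

parameters. So they do not fill a component of $Z_\kappa$.

*Case II: $f$ is birational onto its image.* Let $N_f$ be the normal sheaf of $f$, and let $N'$ be its quotient by torsion. Then

$$\deg N'=3(d-b)+2g-2-\deg R.$$

Let $\mathcal V$ be an irreducible family of pairs $(C,f)$, with $b$ and $\deg R$ constant, that dominates the moduli space of curves and is invariant under $PGL_3$. Write $\dim\mathcal V=(3g-3)+8+v$. Thus $v$ is the dimension of the corresponding family of plane models of a general curve.

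At a general point of $\mathcal V$, the characteristic map $T\mathcal V\to H^0(N')$ is injective. This is the lemma of Arbarello and Cornalba [AC]: along a vector field in the kernel, the image curve would be constant. Hence $h^0(N')\ge3g+5$. So $N'$ is nonspecial of degree at least $4g+4$. Riemann–Roch and (3.3) give

$$v\le3(d-b)-2g-6-\deg R\le k-b. \tag{3.4}$$

The divisor $E$ adds at most $b$ parameters. So we can obtain a component of $Z_\kappa$ only if both inequalities in (3.4) are equalities. In that case $\sum p_j=2E+R$, and (3.3) gives $E\le W_f$. Then $E$ adds no parameters, which forces $b=0$.

Consequently every component of $Z_\kappa$ has dimension $k$. At its general point, $f$ is a plane model of degree $d$, we have $R=\sum p_j$, and $T\mathcal V=H^0(N')$.

*Claim 1. The general point of each component is ordinary.*

Let $p$ be a ramification point, with vanishing orders $0<a<a'$, so that $a'\ge3$. Near a general point of $\mathcal V$, the point $p$ moves with constant vanishing orders. In suitable affine coordinates, and with a parameter $t$ centered at the moving point, the family is

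$$f=\big(X_0+t^a,\ \ Y_0+Y_1t^a+O(t^{a'})\big).$$

Here $X_0,Y_0,Y_1$ are functions on $\mathcal V$ that vanish at the given point. Let $\phi(t)$ be the slope of the given curve. It has order $a'-a$. A tangent vector to $\mathcal V$ gives the section

$$\dot Y_0+\dot Y_1t^a-\dot X_0\,\phi(t)+O(t^{a'})$$

of $N'$. Since $\deg N'\ge4g+4$, the map $H^0(N')\to N'|_{3p}$ is surjective. Therefore $1$, $t^a$ and $\phi$ span $\mathbb C[t]/(t^3)$. This forces $(a,a')=(1,3)$ or $(2,3)$. In particular $R$ is reduced, and Claim 1 follows.

*Claim 2. The scheme $Z_\kappa$ is smooth at these points.*

Let $C$ vary, and consider the scheme of tuples $(C,f,p_1,\dots,p_\kappa)$ with $df(p_j)=0$. Since $f''(p_j)\ne0$, its tangent space embeds in $H^0(N_f)$.

Near $p_j$, write $f=(t^2,t^3+\cdots)$. A deformation $\dot f$ preserves the cusp condition only if $\dot f'(0)\in\mathbb Cf''(0)$. The torsion of $N_f$ at $p_j$ is generated by $f'/t=(2,3t+\cdots)$, which fails this condition. So the tangent space embeds in $H^0(N')$.

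The scheme has dimension at least $\dim\mathcal V=h^0(N')$, and hence it is smooth at our point. By generic smoothness, so is its fiber over a general curve. Locally, $Z_\kappa$ is the quotient of that fiber by the free action of $PGL_3$. This proves Claim 2.

The theorem now follows from Lemma 3.1 and the remark after Theorem 2.2. ∎

**Example 2.** The expansion of (3.2) begins

$$\begin{aligned}\mathcal H=e_2&+3q\,(e_1e_2-e_3)+q^2(3e_1^2e_2+2e_2^2-5e_1e_3)\\&+q^3(e_1^3e_2+4e_1e_2^2-e_1^2e_3-4e_2e_3)+\cdots.\end{aligned}$$

With $k=0$, Pieri's rule gives the following numbers of cuspidal plane models of a general curve.

| genus | degree | cusps | number |
|---|---|---|---|
| 3 | 5 | 3 | 288 |
| 4 | 5 | 1 | 24 |
| 5 | 6 | 2 | 680 |
| 6 | 7 | 3 | 21480 |

The first entry agrees with the known number of biscribed triangles of a plane quartic [Mu]. The quadratic transformation based at the vertices of such a triangle produces a quintic with three cusps.

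**Example 3.** Some hypothesis is needed for (0.2) to be enumerative. For $g=2$, $d=4$ and $\kappa=2$, the formula gives $15$. Yet a plane quartic of genus two has only one singular point. Here $Z_2$ contains the double conic $|2K_C|$, marked at any of the $15$ pairs of Weierstrass points.

On the projective line there is no such excess. Call a point *stationary of type $i$* if its ramification is $(1^i)$. For space curves, types $1$, $2$ and $3$ are Cayley's stationary planes, tangents and points.

**Corollary 3.4.** *Let $\beta_2,\dots,\beta_r\ge0$ satisfy $\sum i\beta_i\le N(d-r)$. Consider the nondegenerate maps $\mathbb P^1\to\mathbb P^r$ of degree $d$ with exactly $\beta_i$ stationary points of type $i$, all other ramification being of type $1$. Their closure in $\mathbb P\big(H^0(\mathcal O(d))^{\oplus N}\big)$ has degree*

$$[q_2^{\beta_2}\cdots q_r^{\beta_r}]\int_{Gr}\ \prod_{i=1}^N(1-\partial_i\Phi)^{-N},\qquad\Phi=e_1+\sum_{i=2}^rq_ie_i .$$

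*Proof.* Take $\beta_i$ copies of $(1^i)$, so that $m=\sum\beta_i$ and $w=\sum i\beta_i$. The Wronski map on $Gr$ is finite [EH1]. By Lemma 1.1, the points $p_j$ and the residual Wronskian divisor define a finite map

$$Z_m\to(\mathbb P^1)^m\times\mathbb P^{N(d-r)-w}.$$

The target has dimension $k$. So every component of $Z_m$ has dimension $k$ and maps onto it.

By [MTV], a zero-dimensional intersection of Schubert varieties for osculating flags at distinct real points is reduced. Hence the fiber over a configuration of distinct real points is reduced. So each component of $Z_m$ is generically smooth, and its general point is ordinary.

The projective bundle $\mathbb P(\mathcal S^{\oplus N})$ over $Z_m$ maps onto the closure in question with degree $\prod\beta_i!$. The top power of the hyperplane class pushes forward to the part of degree $k$ of $\prod(1-x_i)^{-N}$. Now apply Theorem 2.2 with $g=0$ and $n=m$. ∎

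We end with the case that our method leaves open. Outside the range of Theorem 3.3, Case II of its proof still applies. But (0.2) may then include a contribution from multiple covers of rational curves, which we have not computed.

**Question.** *Is there a closed formula for this contribution, and hence for the number of cuspidal plane models of a general curve in every degree?*

## References

[AB] M. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London A 308 (1983).

[AC] E. Arbarello and M. Cornalba, *Su una congettura di Petri*, Comment. Math. Helv. 56 (1981).

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[EH1] D. Eisenbud and J. Harris, *Divisors on general curves and cuspidal rational curves*, Invent. Math. 74 (1983).

[EH2] D. Eisenbud and J. Harris, *Limit linear series: basic theory*, Invent. Math. 85 (1986).

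[FMNP] G. Farkas, R. Moschetti, J. C. Naranjo and G. P. Pirola, *Alternating Catalan numbers and covers with triple ramification*, Ann. Sc. Norm. Super. Pisa 22 (2021).

[FT] G. Farkas and N. Tarasca, *Pointed Castelnuovo numbers*, Math. Res. Lett. 23 (2016).

[Ha] J. Harris, *On the Kodaira dimension of the moduli space of curves, II*, Invent. Math. 75 (1984).

[KL] G. Kempf and D. Laksov, *The determinantal formula of Schubert calculus*, Acta Math. 132 (1974).

[Li] C. Lian, *Enumerating pencils with moving ramification on curves*, J. Algebraic Geom. 32 (2023).

[MO] A. Marian and D. Oprea, *Virtual intersections on the Quot scheme and Vafa–Intriligator formulas*, Duke Math. J. 136 (2007).

[MTV] E. Mukhin, V. Tarasov and A. Varchenko, *Schubert calculus and representations of the general linear group*, J. Amer. Math. Soc. 22 (2009).

[Mu] S. Mukai, *Plane quartics and Fano threefolds of genus twelve*, The Fano Conference, Torino, 2004.

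[Ri] R. Rimányi, *Thom polynomials, symmetries and incidences of singularities*, Invent. Math. 143 (2001).

[TW] C. Teleman and C. Woodward, *The index formula for the moduli of G-bundles on a curve*, Ann. of Math. 170 (2009).
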